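\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mydef}{Definition}
\newtheorem*{myexample}{Example}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sm}{\subset_{s}}

\begin{document}
\title{Lifting Modules are Direct Sums of Hollow Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lifting modules, hollow modules, local summands, exchange property, dual automorphism-invariant modules.}
\subjclass[2020]{16D70, 16D40}

\begin{abstract}
A module $M$ is lifting if each of its submodules is the direct sum of a direct summand of $M$ and a small submodule of $M$. We solve the decomposition problem for these modules. Over an arbitrary ring, every local summand of a lifting module is a direct summand, and every lifting module is a direct sum of hollow modules. The decomposition is unique up to epigeny classes. It follows that for lifting modules the finite exchange property implies the full exchange property. The same implication holds for the internal exchange property. We also show that, over any ring, a dual automorphism-invariant lifting module is quasi-projective.
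\end{abstract}

\maketitle

\noindent Throughout, $R$ is an arbitrary ring with $1$, and a module is a unital right $R$-module. We write $K\sm M$ if $K$ is {\it small} in $M$, that is, if $K+X=M$ forces $X=M$. A nonzero module is {\it hollow} if all its proper submodules are small. Our general references are \cite{CLVW} and \cite{MM}.

\begin{mydef}
A module $M$ is lifting if it satisfies the following condition.

\smallskip
\noindent $(D1)$: Each submodule $X$ of $M$ admits a decomposition $M=A\oplus B$ with $A\subseteq X$ and $X\cap B\sm M$.
\end{mydef}

The indecomposable lifting modules are exactly the hollow modules. A basic open problem of the theory has been whether every lifting module is a direct sum of indecomposable modules (see \cite{EO} and \cite{KC}). Positive answers were known under additional hypotheses. Mohamed and Singh \cite{MS} obtained a partial decomposition of discrete modules. Oshiro \cite{O1} proved that every quasi-discrete module is a direct sum of hollow modules; here {\it quasi-discrete} means lifting, with $A\cap B$ a direct summand whenever $A$ and $B$ are direct summands and $A+B=M$. Kuratomi and Chang \cite{KC} solved the problem over right perfect rings. Er and Orhan Erta\c{s} \cite{EO} solved it when every direct sum of copies of $M$ has small radical, and when $M$ has small radical and satisfies a chain condition on annihilators. In a related direction, Singh and Srivastava \cite{SS} proved that a dual automorphism-invariant lifting module over a right perfect ring is quasi-projective.

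In this paper we show that no additional hypothesis is needed: {\it every lifting module is a direct sum of hollow modules} (Theorem \ref{main}). We then prove a weak Krull--Schmidt theorem for these decompositions (Theorem \ref{unique}) and determine which lifting modules have the exchange property and the internal exchange property (Theorems \ref{exchange} and \ref{internal}). The last of our results removes the assumption on the ring from the theorem of Singh and Srivastava.

Exchange arguments are not available for the main theorem, since Shibata \cite{Sh} has shown that a lifting module can fail even the finite internal exchange property. We proceed as follows instead. Given a chain of direct summands, we project it into the direct summand supplied by $(D1)$. The projected chain again consists of direct summands, so its union splits into a direct sum. On this direct sum we define, one piece at a time, a homomorphism in the opposite direction, and we use it to transport small submodules.

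We use the following standard facts without comment. Finite sums of small submodules are small. If $K\sm M$ and $f:M\rightarrow N$ is a homomorphism, then $f(K)\sm N$. The inverse image of a small submodule under an epimorphism with small kernel is small. A submodule of a direct summand $N$ of $M$ is small in $N$ if and only if it is small in $M$, and a small direct summand is zero. Direct summands of lifting modules are lifting.

We begin with a lemma on perturbing a direct summand.

\begin{lemma} \label{perturb}
Let $N$ be a direct summand of a lifting module $M$, and let $\pi:M\rightarrow N$ be a projection. Let $q\in \End(M)$ satisfy $\pi(1-q)(N)\sm N$. Then $q(N)$ is a direct summand of $M$, and $N\cap \Ker(q)\sm N$.
\end{lemma}

\begin{proof}
Set $K=\pi(1-q)(N)$. For $u\in N$ we have $u-\pi q(u)\in K$. Hence $N=\pi q(N)+K$, and so $\pi q(N)=N$. This means that $q(N)+\Ker(\pi)=M$. Moreover, if $u\in N$ and $\pi q(u)=0$, then $u\in K$. Therefore $N\cap\Ker(q)\subseteq K$, and
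\[q(N)\cap \Ker(\pi)\subseteq q(K)\sm q(N).\]
By $(D1)$ we can write $q(N)=C\oplus L$, where $C$ is a direct summand of $M$ and $L\sm M$. Then $C+\Ker(\pi)=M$. The modular law gives $q(N)=C+(q(N)\cap\Ker(\pi))$, whence $q(N)=C$.
\end{proof}

\bigskip

\section{Small submodules of direct sums}

\noindent Let $\mu$ be a limit ordinal. An ascending family $(N_\alpha)_{\alpha<\mu}$ of submodules of $M$ is a {\it continuous chain} if $N_0=0$ and $N_\delta=\bigcup_{\alpha<\delta}N_\alpha$ for all limit ordinals $\delta<\mu$. If every $N_\alpha$ is a direct summand of $M$, we may choose $V_\alpha$ with $N_{\alpha+1}=N_\alpha\oplus V_\alpha$. Then
\[N_\alpha=\bigoplus_{\beta<\alpha}V_\beta \quad\text{and}\quad \bigcup_{\alpha<\mu}N_\alpha=\bigoplus_{\alpha<\mu}V_\alpha .\]

An infinite direct sum of small submodules need not be small in general. The next theorem says that this does not happen in a lifting module. The modules $U_i$ in it are arbitrary.

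\begin{theorem} \label{smallsum}
Let $M=\bigoplus_{i\in I}U_i$ be a lifting module, and let $K_i\sm U_i$ for each $i\in I$. Then $\bigoplus_{i\in I}K_i\sm M$.
\end{theorem}

\begin{proof}
We take $I$ to be an ordinal $\mu$ and argue by induction on $\mu$. The case $\mu=0$ and the successor step are clear, so let $\mu$ be a limit ordinal. Set $X=\bigoplus_{\beta<\mu}K_\beta$. For $\alpha<\mu$, let $\pi_\alpha$ be the coordinate projection of $M$ onto $M_\alpha=\bigoplus_{\beta<\alpha}U_\beta$, and set
\[X_\alpha=\pi_\alpha(X)=X\cap M_\alpha=\bigoplus_{\beta<\alpha}K_\beta .\]
As $M_\alpha$ is lifting, the induction hypothesis gives $X_\alpha\sm M_\alpha$.

Write $M=C\oplus A$ with $C\subseteq X$ and $X\cap A\sm M$, and let $q$ be the projection onto $A$ along $C$. Then $(1-q)(M)\subseteq X$, so $\pi_\alpha(1-q)(M_\alpha)\subseteq X_\alpha$. By Lemma \ref{perturb}, each $A_\alpha=q(M_\alpha)$ is a direct summand of $M$. The $A_\alpha$ form a continuous chain with union $A$. Choose $V_\alpha$ with $A_{\alpha+1}=A_\alpha\oplus V_\alpha$, so that $A=\bigoplus_{\alpha<\mu}V_\alpha$. Define
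\[\theta:A\rightarrow M \quad\text{by}\quad \theta(v)=\pi_{\alpha+1}(v) \ \text{ for } v\in V_\alpha .\]
Note that $\theta(A_\alpha)\subseteq M_\alpha$ for every $\alpha<\mu$.

If $v\in V_\alpha$, then $v=q(u)$ for some $u\in M_{\alpha+1}$, and so
\[v-\theta(v)=(1-\pi_{\alpha+1})(q(u)-u)\in X.\]
It follows that
\begin{equation} \label{cong}
a-\theta(a)\in X \quad\text{for all } a\in A.
\end{equation}
For $u\in M_\alpha$, this gives $u-\theta q(u)\in X\cap M_\alpha=X_\alpha$. Hence $M_\alpha=\theta(A_\alpha)+X_\alpha$. Since $X_\alpha\sm M_\alpha$, we get $\theta(A_\alpha)=M_\alpha$. Thus $\theta$ is an epimorphism.

Now let $x\in X$ and write $x=\theta(a)$. By (\ref{cong}), $a\in X\cap A$. Therefore $X\subseteq \theta(X\cap A)$. As $X\cap A\sm A$, we conclude that $X\sm M$.
\end{proof}

\bigskip

\section{The decomposition theorem}

\noindent The following proposition is the main step. Its hypothesis concerns each member of the chain separately, which will be useful again in Section 3.

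\begin{proposition} \label{core}
Let $(N_\alpha)_{\alpha<\mu}$ be a continuous chain of direct summands of a lifting module $M$, with union $N$. Let $M=A\oplus B$ with $A\subseteq N$, and let $p$ be the projection onto $B$ along $A$. If $p(N_\alpha)\sm M$ for every $\alpha<\mu$, then $N=A$.
\end{proposition}

\begin{proof}
Set $q=1-p$ and $S=N\cap B$. Then $N=A\oplus S$, and $S$ is the kernel of $q|_N$. It suffices to prove that $S\sm N$.

By Lemma \ref{perturb}, each $A_\alpha=q(N_\alpha)$ is a direct summand of $M$, and $S\cap N_\alpha\sm N_\alpha$. The $A_\alpha$ form a continuous chain with union $A$. Choose $V_\alpha$ with $A_{\alpha+1}=A_\alpha\oplus V_\alpha$, so that $A=\bigoplus_{\alpha<\mu}V_\alpha$.

The map $q$ sends $Z_\alpha=\{u\in N_{\alpha+1}: q(u)\in V_\alpha\}$ onto $V_\alpha$. By $(D1)$, $Z_\alpha=Y_\alpha\oplus T_\alpha$, where $Y_\alpha$ is a direct summand of $M$ and $T_\alpha\sm M$. Since $V_\alpha$ is a direct summand of $M$, we have $q(T_\alpha)\sm V_\alpha$. Therefore $q(Y_\alpha)=V_\alpha$.

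\medskip

\noindent Step 1. We show that $S=\sum_{\alpha<\mu}(S\cap Y_\alpha)$.

We have $q(N_\alpha+Y_\alpha)=A_{\alpha+1}=q(N_{\alpha+1})$, and so
\[N_{\alpha+1}=N_\alpha+Y_\alpha+(S\cap N_{\alpha+1}).\]
The last term is small in $N_{\alpha+1}$, hence $N_{\alpha+1}=N_\alpha+Y_\alpha$. By transfinite induction, $N=\sum_{\alpha<\mu}Y_\alpha$. Let $s\in S$, and write $s$ as a finite sum $\sum y_\alpha$ with $y_\alpha\in Y_\alpha$. Then $\sum q(y_\alpha)=0$ and $q(y_\alpha)\in V_\alpha$. As the sum of the $V_\alpha$ is direct, every $q(y_\alpha)$ is zero. Thus $y_\alpha\in S\cap Y_\alpha$.

\medskip

\noindent Step 2. Let $\rho_\alpha:M\rightarrow Y_\alpha$ be a projection. We find $K_\alpha\sm V_\alpha$ such that $S\cap Y_\alpha\subseteq \rho_\alpha(K_\alpha)$.

Set $L_\alpha=\rho_\alpha p(Y_\alpha)$. Since $p(Y_\alpha)\subseteq p(N_{\alpha+1})\sm M$, we have $L_\alpha\sm Y_\alpha$. Hence $K_\alpha=q(L_\alpha)$ is small in $V_\alpha$. Also,
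\begin{equation} \label{near}
y-\rho_\alpha q(y)=\rho_\alpha p(y)\in L_\alpha \quad\text{for all } y\in Y_\alpha .
\end{equation}
This gives $Y_\alpha=\rho_\alpha q(Y_\alpha)+L_\alpha$, and so $Y_\alpha=\rho_\alpha q(Y_\alpha)$. Let $s\in S\cap Y_\alpha$. As $q(s)=0$, (\ref{near}) shows that $s\in L_\alpha$. Write $s=\rho_\alpha q(y)$ with $y\in Y_\alpha$. By (\ref{near}) again, $y-s\in L_\alpha$, so $y\in L_\alpha$. Thus $s\in\rho_\alpha(K_\alpha)$.

\medskip

\noindent Step 3. Define $\theta:A\rightarrow N$ by $\theta(v)=\rho_\alpha(v)$ for $v\in V_\alpha$. By Steps 1 and 2, $S\subseteq\theta(\bigoplus_{\alpha<\mu}K_\alpha)$. The module $A=\bigoplus_{\alpha<\mu}V_\alpha$ is lifting, so Theorem \ref{smallsum} gives $\bigoplus_{\alpha<\mu}K_\alpha\sm A$. Hence $S\sm N$, as required.
\end{proof}

Recall that a direct sum $\bigoplus_{\lambda\in\Lambda}X_\lambda$ of submodules of $M$ is a {\it local summand} of $M$ if each of its finite subsums is a direct summand of $M$.

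\begin{theorem} \label{chains}
Let $M$ be a lifting module. Then the union of any chain of direct summands of $M$ is a direct summand. In particular, every local summand of $M$ is a direct summand.
\end{theorem}

\begin{proof}
Every chain has a cofinal well-ordered subchain. So let $N$ be the union of an ascending family $(C_\alpha)_{\alpha<\mu}$ of direct summands, and argue by induction on the ordinal $\mu$. Only the case of a limit ordinal needs proof. By the induction hypothesis, the modules $N_\alpha=\sum_{\beta<\alpha}C_\beta$, for $\alpha<\mu$, are direct summands. They form a continuous chain with union $N$. Write $M=A\oplus B$ with $A\subseteq N$ and $N\cap B\sm M$. The projection onto $B$ along $A$ maps $N$ into $N\cap B$. Hence $N=A$ by Proposition \ref{core}.

The second assertion follows by induction on $|\Lambda|$, because an infinite set is the union of a chain of subsets of smaller cardinality.
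\end{proof}

We can now prove the main result. The passage from local summands to an indecomposable decomposition is due to Oshiro \cite{O2} (see \cite[Theorem 2.17]{MM}), and we include the short argument.

\begin{theorem} \label{main}
Over any ring, every lifting module is a direct sum of hollow modules.
\end{theorem}

\begin{proof}
We first show that a nonzero lifting module $B$ has a hollow direct summand. Pick a nonzero $x\in B$. By Theorem \ref{chains} and Zorn's lemma, there is a direct summand $C$ of $B$ maximal subject to $x\notin C$. Write $B=C\oplus H$, so that $H\neq 0$. If $H=H_1\oplus H_2$ with $H_1$ and $H_2$ nonzero, then $x\in (C\oplus H_1)\cap(C\oplus H_2)=C$, which is false. So $H$ is an indecomposable lifting module, and hence it is hollow.

Now let $M$ be lifting. By Zorn's lemma there is a maximal family $(U_i)_{i\in I}$ of hollow submodules whose sum is direct and is a local summand of $M$. By Theorem \ref{chains}, $M=(\bigoplus_{i\in I}U_i)\oplus B$ for some $B$. A hollow direct summand of $B$ could be added to the family. Therefore $B=0$.
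\end{proof}

\begin{remark}
The dual statement is false, even for injective modules. If $k$ is a field, then the ring $k^{\mathbb N}$ is self-injective, but the sum of its indecomposable direct summands is the proper ideal $k^{(\mathbb N)}$.
\end{remark}

\bigskip

\section{Uniqueness of the decomposition}

\noindent For a decomposition $M=\bigoplus_{i\in I}U_i$ and a subset $F\subseteq I$, we write $M(F)=\bigoplus_{i\in F}U_i$. We first prove a companion of Theorem \ref{smallsum} for maps out of a lifting module.

\begin{proposition} \label{smallimage}
Let $M=\bigoplus_{i\in I}U_i$ be lifting, and let $f:M\rightarrow W$ be a homomorphism into any module. If $f(U_i)\sm W$ for all $i$, then $f(M)\sm W$.
\end{proposition}

\begin{proof}
We again take $I$ to be an ordinal $\mu$ and use induction. We may assume that $\mu$ is a limit ordinal and that $f(M_\alpha)\sm W$ for all $\alpha<\mu$, where $M_\alpha=\bigoplus_{\beta<\alpha}U_\beta$.

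Suppose $f(M)+Y=W$. The induced map $g:M\rightarrow W/Y$ is onto, and $g(M_\alpha)\sm W/Y$. Write $M=A\oplus B$ with $A\subseteq\Ker(g)$ and $B\cap\Ker(g)\sm M$, and let $p$ be the projection onto $B$ along $A$. Then $g|_B$ is an epimorphism with small kernel, and it maps $p(M_\alpha)$ to $g(M_\alpha)$. Hence $p(M_\alpha)\sm B$. Proposition \ref{core}, with $N=M$, gives $M=A$. Thus $g=0$ and $Y=W$.
\end{proof}

\begin{corollary} \label{matrix}
Let $M=\bigoplus_{i\in I}U_i$ and $N=\bigoplus_{j\in J}V_j$ be lifting modules with all $U_i$ and $V_j$ hollow, and let $f:M\rightarrow N$ be a homomorphism. If no component $f_{ji}:U_i\rightarrow V_j$ is onto, then $f(M)\sm N$.
\end{corollary}

\begin{proof}
For each $i$, we have $f(U_i)\subseteq\bigoplus_j f_{ji}(U_i)$, which is small in $N$ by Theorem \ref{smallsum}. Now apply Proposition \ref{smallimage}.
\end{proof}

Following Facchini \cite{Fa}, two modules $U$ and $V$ have the same {\it epigeny class}, written $[U]_e=[V]_e$, if each is an epimorphic image of the other. Given a decomposition $M=\bigoplus_{i\in I}U_i$ and a module $U$, we set
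\[I_U=\{i\in I: [U_i]_e=[U]_e\}.\]

\begin{lemma} \label{classes}
Let $M=\bigoplus_{i\in I}U_i$ be lifting with all $U_i$ hollow, and let $U$ be a hollow module.
\begin{enumerate}[(i)]
\item If $I_U$ is infinite, then $U$ is not the union of an ascending sequence of proper submodules.
\item For any homomorphism $s:U\rightarrow M$, only finitely many of the components $s_i:U\rightarrow U_i$ with $i\in I_U$ are onto.
\item Let $Z$ be a direct summand of $M$ which is a finite direct sum of modules in the epigeny class of $U$, and let $g:M\rightarrow Z$ be a projection. Then $g(M(I_U))=Z$.
\item If $Z$ is a hollow direct summand of $M$ and $g:M\rightarrow Z$ is a projection, then $g(U_i)=Z$ for some $i\in I_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $U=\bigcup_n K_n$ with each $K_n$ proper. Choose distinct indices $i_n\in I_U$ and epimorphisms $t_n:U_{i_n}\rightarrow U$. By Theorem \ref{smallsum}, $\bigoplus_n t_n^{-1}(K_n)$ is small in $\bigoplus_n U_{i_n}$. The sum of the $t_n$ maps it onto $U$. Thus $U\sm U$, a contradiction.

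\medskip

\noindent (ii) Suppose that $s_{i_n}$ is onto for distinct indices $i_0,i_1,\ldots$ in $I_U$. The submodules $\bigcap_{n\geq m}\Ker(s_{i_n})$ are proper and ascend with $m$. Their union is $U$, since each element of $M$ has finite support. This contradicts (i).

\medskip

\noindent (iii) Let $I'$ be the set of those $i$ for which there is no epimorphism $U\rightarrow U_i$, and let $I''=I\setminus(I_U\cup I')$. For $i\in I''$ there is no epimorphism $U_i\rightarrow U$. Let $e$ be the coordinate projection onto $M(I')$. Corollary \ref{matrix}, applied to $e|_Z$ and to $g|_{M(I'')}$, shows that $e(Z)\sm M$ and $g(M(I''))\sm Z$. Since
\[Z=g(Z)\subseteq g(M(I_U))+ge(Z)+g(M(I'')),\]
we get $Z=g(M(I_U))$.

\medskip

\noindent (iv) This follows from (iii) and Proposition \ref{smallimage}.
\end{proof}

\begin{theorem} \label{unique}
Let $M=\bigoplus_{i\in I}U_i=\bigoplus_{j\in J}V_j$ be two decompositions of a lifting module into hollow modules. Then there is a bijection $\sigma:I\rightarrow J$ such that $[U_i]_e=[V_{\sigma(i)}]_e$ for all $i\in I$.
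\end{theorem}

\begin{proof}
Fix a hollow module $U$. By symmetry it is enough to show that $|J_U|\leq |I_U|$. Let $g_j:M\rightarrow V_j$ be the coordinate projections. By Lemma \ref{classes}(iv), for each $j\in J_U$ there is $i\in I_U$ with $g_j(U_i)=V_j$. By Lemma \ref{classes}(ii), applied to the second decomposition, each $i\in I_U$ arises in this way from only finitely many $j\in J_U$. This proves the inequality when $I_U$ is infinite.

If $I_U$ is finite, it shows that $J_U$ is finite. Then $M(I_U)$ maps onto $\bigoplus_{j\in J_U}V_j$ by Lemma \ref{classes}(iii). A direct sum of $n$ hollow modules has hollow dimension $n$, and hollow dimension does not increase on passing to a factor module (see \cite[Section 5]{CLVW}). Hence $|J_U|\leq |I_U|$.
\end{proof}

\begin{remark}
For finite direct sums of hollow modules, uniqueness of the epigeny classes holds without the lifting hypothesis, by Diracca and Facchini \cite{DF}. For infinite sums some hypothesis is needed. Puninski \cite{Pu} found uniserial modules $U$ and $V$, with $U$ cyclic and $V$ nonzero and not cyclic, such that $U^{(\mathbb N)}\cong V\oplus U^{(\mathbb N)}$.
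\end{remark}

\bigskip

\section{Exchange properties of lifting modules}

\noindent A module $M$ has the {\it exchange property} if, whenever $A=M'\oplus N=\bigoplus_{\lambda\in\Lambda}A_\lambda$ with $M'\cong M$, there are submodules $A'_\lambda\subseteq A_\lambda$ with $A=M'\oplus\bigoplus_{\lambda}A'_\lambda$. If this is required only for finite $\Lambda$, then $M$ has the {\it finite exchange property}. Crawley and J\'onsson \cite{CJ} asked whether the two properties coincide. To answer this for lifting modules, we combine Section 2 with the following known result.

\begin{theorem} \label{harada}
(Harada, see \cite[Theorem 2.25]{MM}; Zimmermann-Huisgen and Zimmermann \cite{ZZ}) Let $M$ be a direct sum of modules with local endomorphism rings. If every local summand of $M$ is a direct summand, then $M$ has the exchange property.
\end{theorem}

\begin{theorem} \label{exchange}
For a lifting module $M$, the following are equivalent:
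\begin{enumerate}[(i)]
\item $M$ has the finite exchange property.
\item Every hollow direct summand of $M$ has a local endomorphism ring.
\item $M$ is a direct sum of modules with local endomorphism rings.
\item $M$ has the exchange property.
\end{enumerate}
\end{theorem}

\begin{proof}
The finite exchange property passes to direct summands, and an indecomposable module with this property has a local endomorphism ring \cite{W}. So (i) implies (ii). Theorem \ref{main} shows that (ii) implies (iii). Theorems \ref{chains} and \ref{harada} show that (iii) implies (iv). Clearly (iv) implies (i).
\end{proof}

Shibata \cite{Sh} gives a uniserial module $U$ such that $U\oplus U$ is lifting and $\End(U)$ is not local. We next show that this cannot happen for an epigeny class which occurs infinitely often. The proof adapts the direct limit argument of Bass \cite{Bass}.

\begin{proposition} \label{infinite}
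Let $M=\bigoplus_{i\in I}U_i$ be lifting with all $U_i$ hollow, and let $U$ be a hollow module with $I_U$ infinite. Then every epimorphism between modules in the epigeny class of $U$ is an isomorphism, and $\End(U)$ is local.
\end{proposition}

\begin{proof}
It suffices to show that every epimorphism $U\rightarrow U$ is injective. Indeed, the first assertion then follows by composing epimorphisms. The non-units of $\End(U)$ are then the non-surjective maps, and these are closed under addition because $U$ is hollow.

Suppose that some epimorphism $U\rightarrow U$ has a nonzero kernel. Choose distinct indices $i_0,i_1,\ldots$ in $I_U$, and set $W_n=U_{i_n}$ and $P=\bigoplus_n W_n$. Composing epimorphisms $W_n\rightarrow U\rightarrow U\rightarrow W_{n+1}$, we obtain epimorphisms $f_n:W_n\rightarrow W_{n+1}$ which are not injective. Let $L$ be the direct limit of this sequence, with canonical maps $g_n=g_{n+1}f_n:W_n\rightarrow L$. Each $g_n$ is onto and is not injective. The kernel of $g_0$ is the union of an ascending sequence of proper submodules of $W_0$. Hence $L\neq 0$ by Lemma \ref{classes}(i), and so $L$ is hollow.

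The kernel of the induced map $g:P\rightarrow L$ is the union of the submodules $N_m=\sum_{n<m}(1-f_n)(W_n)$, and $P=N_m\oplus\bigoplus_{n\geq m}W_n$. By Theorem \ref{chains}, $g$ splits. Let $s:L\rightarrow P$ satisfy $gs=1$, and let $F$ be the set of those $n$ for which the component $s_n:L\rightarrow W_n$ is onto. As $s(L)$ is not small in $P$, Theorem \ref{smallsum} shows that $F$ is not empty. Hence $[L]_e=[U]_e$, and $F$ is finite by Lemma \ref{classes}(ii). Set
\[\psi=1-\sum_{n\in F}g_ns_n\in\End(L).\]
Then $\psi(L)\subseteq g(\bigoplus_{n\notin F}s_n(L))$, so $\psi(L)\sm L$ by Theorem \ref{smallsum}.

We claim that $1-\psi$ is invertible. Let $L'$ be the direct limit of the sequence $L\rightarrow L\rightarrow\cdots$ in which every map is $\psi$, with canonical maps $c_n=c_{n+1}\psi:L\rightarrow L'$. The maps $c_ng_n$ define an epimorphism $P\rightarrow L'$. It sends $W_n$ onto $c_n(L)=c_{n+1}(\psi(L))$, which is small in $L'$. By Proposition \ref{smallimage}, $L'\sm L'$, and so $L'=0$. Thus each element of $L$ is killed by a power of $\psi$, which proves the claim.

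Let $m=\max F$. Every $g_n$ with $n\in F$ factors through $g_m$, and hence so does the automorphism $1-\psi$. Therefore $g_m$ is a split epimorphism. Since $W_m$ is indecomposable and $L\neq 0$, the map $g_m$ is injective. This is a contradiction.
\end{proof}

\begin{corollary}
If $M^{(\mathbb N)}$ is lifting, then $M$ is a direct sum of hollow modules with local endomorphism rings, and $M$ has the exchange property.
\end{corollary}

\begin{proof}
The module $M$ is lifting, so it is a direct sum of hollow modules by Theorem \ref{main}. Each of these occurs infinitely often in the resulting decomposition of $M^{(\mathbb N)}$. Apply Proposition \ref{infinite} and Theorem \ref{exchange}.
\end{proof}

A module $M$ has the {\it internal exchange property} if, for every direct summand $Y$ and every decomposition $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$, there are submodules $M'_\lambda\subseteq M_\lambda$ with $M=Y\oplus\bigoplus_\lambda M'_\lambda$. Restricting to finite $\Lambda$ gives the {\it finite internal exchange property}. A decomposition $M=\bigoplus_{i\in I}U_i$ {\it complements direct summands} if every direct summand of $M$ has a complement of the form $M(F)$. Oshiro \cite{O1} proved that a quasi-discrete module has such a decomposition into hollow modules. We now determine exactly which lifting modules have one. No assumption is made on endomorphism rings.

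\begin{theorem} \label{internal}
For a lifting module $M$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has the finite internal exchange property.
\item Every decomposition of $M$ into hollow modules complements direct summands.
\item $M$ has the internal exchange property.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). Let $M=\bigoplus_{i\in I}U_i$ with all $U_i$ hollow. First suppose that $M=Y\oplus Z$ with $Z$ hollow. We show that $M=Y\oplus U_i$ for some $i$.

\medskip

\noindent Case 1. The set $I_Z$ is infinite. Let $g$ be the projection onto $Z$ along $Y$. By Lemma \ref{classes}(iv), $g(U_i)=Z$ for some $i\in I_Z$. By Proposition \ref{infinite}, $g|_{U_i}$ is an isomorphism. Hence $M=Y\oplus U_i$.

\medskip

\noindent Case 2. The set $I_Z$ is finite. By (i), there are submodules $U'_i\subseteq U_i$ and $M'\subseteq M(I\setminus I_Z)$ with
\[M=Y\oplus\Big(\bigoplus_{i\in I_Z}U'_i\Big)\oplus M'.\]
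As $M/Y\cong Z$ is indecomposable, exactly one of the modules $U'_i$ and $M'$ is nonzero, and it is isomorphic to $Z$. By Lemma \ref{classes}(iv), the lifting module $M(I\setminus I_Z)$ has no direct summand isomorphic to $Z$. So $M'=0$ and some $U'_i$ is nonzero. This $U'_i$ is a direct summand of $U_i$, hence equals $U_i$. Thus $M=Y\oplus U_i$.

\medskip

Now let $Y$ be any direct summand of $M$. By Theorem \ref{chains} and Zorn's lemma, there is a maximal subset $F\subseteq I$ such that the sum $Y'=Y+M(F)$ is direct and is a direct summand of $M$. If $Y'\neq M$, then Theorem \ref{main} gives $M=Y'\oplus Y''\oplus Z$ with $Z$ hollow. By the above, $M=Y'\oplus Y''\oplus U_i$ for some $i$, contrary to the maximality of $F$. Hence $M=Y\oplus M(F)$.

\medskip

\noindent (ii)$\implies$(iii). Given $M=\bigoplus_\lambda M_\lambda$, decompose each $M_\lambda$ into hollow modules by Theorem \ref{main}, and apply (ii) to the resulting decomposition of $M$.

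\medskip

\noindent (iii)$\implies$(i) is clear.
\end{proof}

\bigskip

\section{Dual automorphism-invariant lifting modules}

\noindent Following Singh and Srivastava \cite{SS}, we call $M$ {\it dual automorphism-invariant} if, for all $K_1,K_2\sm M$, each epimorphism $M/K_1\rightarrow M/K_2$ with small kernel is induced by an endomorphism of $M$. Recall that $M$ is {\it quasi-projective} if each homomorphism from $M$ to a factor module $M/K$ lifts to an endomorphism of $M$. The next theorem was proved in \cite[Section 5]{SS} for right perfect rings, using projective covers. A decomposition into hollow modules makes projective covers unnecessary. In this special case the decomposition also follows from \cite{O1}, since the modules concerned are quasi-discrete by \cite[Section 3]{SS}.

\begin{theorem} \label{qp}
Over any ring, a lifting module is dual automorphism-invariant if and only if it is quasi-projective.
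\end{theorem}

\begin{proof}
Quasi-projective modules are clearly dual automorphism-invariant. Conversely, let $M$ be lifting and dual automorphism-invariant, and let $f:M\rightarrow M/K$ be a homomorphism. Write $M=A\oplus B$ with $A\subseteq K$ and $K\cap B\sm M$. The natural map $M/(K\cap B)\rightarrow M/K$ splits, so $f$ factors through it. We may therefore assume that $K\sm M$. Let $\pi:M\rightarrow M/K$ be the natural map. By Theorem \ref{main}, it is enough to lift $f|_U$ through $\pi$ whenever $M=U\oplus Y$ with $U$ hollow.

Set $H=M/(K+Y)$, and let $\tau:M/K\rightarrow H$ be the natural map. As $K$ is small, $H$ is a nonzero image of $U$, so it is hollow. We claim that a homomorphism $h:U\rightarrow M/K$ lifts through $\pi$ if $\tau h$ is onto. Define $\eta:M\rightarrow M/K$ by $\eta(u+y)=h(u)+\pi(y)$ for $u\in U$ and $y\in Y$. Then $\eta$ is onto. The submodule $L=\Ker(\tau h)$ is proper in $U$, so it is small. If $\eta(u+y)=0$, then $u\in L$ and $\pi(y)\in h(L)$. Hence
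\[\Ker(\eta)\subseteq L+\pi^{-1}(h(L))\sm M.\]
By hypothesis $\eta$ lifts to an endomorphism of $M$, and the claim follows.

Since $\tau\pi|_U$ is onto and $H$ is hollow, one of the maps $\tau f|_U$ and $\tau(\pi-f)|_U$ is onto. So one of $f|_U$ and $(\pi-f)|_U$ lifts through $\pi$. In either case $f|_U$ lifts.
\end{proof}

A module $M$ is {\it amply supplemented} if, whenever $M=X+Y$, the submodule $Y$ contains a submodule $Y'$ minimal subject to $M=X+Y'$. Lifting modules are amply supplemented. The following example shows that neither Theorem \ref{main} nor Theorem \ref{qp} extends to this larger class. For more on modules without hollow factor modules, see \cite{HL}.

\begin{myexample}
{\rm Let $\Gamma$ be the set of finite sequences of zeros and ones, and write $t\leq s$ if $t$ is an initial segment of $s$. Let $T$ be the $\mathbb F_2$-vector space with basis $\{x_s: s\in\Gamma\}$. For $t\leq s$, let $e_{st}$ be the operator, written on the right, which sends $x_s$ to $x_t$ and kills the other basis vectors. Let $R$ be the ring generated by $1$ and the $e_{st}$. The submodules of $T_R$ are the spans of the sets $\{x_s:s\in\Delta\}$ with $\Delta$ closed under initial segments.

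If $X$ is a submodule, then $X+Y=T$ holds exactly when $Y$ contains every $x_s$ outside $X$. There is a least such $Y$, so $T$ is amply supplemented. Suppose that $x_s\notin X$. For $j=0,1$, let $Y_j$ be spanned by those $x_t$ for which the sequence $sj$ is not an initial segment of $t$. Then $Y_0$ and $Y_1$ are proper submodules containing $X$, and $Y_0+Y_1=T$. Hence $T$ has no hollow factor module. In particular, it has no hollow direct summand.

A homomorphism between factor modules of $T$ commutes with $e_{ss}$, so it sends the class of $x_s$ to a scalar multiple of the class of $x_s$. As the field is $\mathbb F_2$, every epimorphism between factor modules is induced by the identity. Thus $T$ is dual automorphism-invariant. The same observation, together with $x_se_{s\emptyset}=x_\emptyset$, gives $\End(T)=\{0,1\}$. Consider the homomorphism $T\rightarrow T/x_\emptyset R$ which sends $x_s$ to its class if $s$ begins with $0$, and to zero otherwise. It is induced by neither $0$ nor $1$, so $T$ is not quasi-projective.}
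\end{myexample}

\bigskip

\section{Problems}

\begin{problem}
A module $M$ is called $H$-supplemented if for each submodule $X$ there is a direct summand $D$ such that $X+Y=M$ and $D+Y=M$ hold for the same submodules $Y$. Is every $H$-supplemented module a direct sum of indecomposable modules?
\end{problem}

\begin{problem}
Find necessary and sufficient conditions on a family of hollow modules, with no assumption on their endomorphism rings, for its direct sum to be lifting.
\end{problem}

\bigskip

\end{document}
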